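\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\title{Phantom distribution functions for all strongly mixing sequences of random vectors: optimal rates and sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doukhan, Jakubowski and Lang proved that a real $\alpha$-mixing stationary sequence with continuous marginals has a continuous phantom distribution function. We show that every $\alpha$-mixing stationary sequence in $\R^d$ has a phantom distribution function, whatever its marginals, and we find the best possible rate of approximation. It is $\min_r(r/n+\alpha(r))$ for $d=1$ and $\min_r(r/n+\sqrt{\alpha(r)})$ for $d\ge2$.

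For each mixing rate we characterize the marginal laws which guarantee a continuous phantom distribution function. We also determine the exact thresholds for existence under $\theta$-, $\eta$-, $\kappa$- and $\lambda$-weak dependence, with a counterexample at the endpoint.

\smallskip
\noindent{\em Keywords:} Stationary sequences; Multivariate extremes; Phantom distribution function; Rate of convergence; $\alpha$-mixing; Weak dependence.

\noindent{\em MSC:} 60G70, 60G10, 60F99.
\end{abstract}

\section{Phantom distribution functions on $\R^d$}

Let $\{X_j\}_{j\in\mathbb Z}$ be a strictly stationary sequence in $\R^d$. Maxima and inequalities are understood coordinatewise, and $x^{(i)}$ is the $i$-th coordinate of $x$. Put
\[
M_{p:q}=\max_{p<j\le q}X_j,\qquad M_n=M_{0:n},\qquad S_n(u)=\P(M_n\le u),\qquad S_0=1.
\]
A distribution function $G$ on $\R^d$ is a {\em phantom distribution function} for $\{X_j\}$ if
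\[
D_n(G):=\sup_{u\in\R^d}\big|S_n(u)-G^n(u)\big|\to0,\quad\text{as } n\to\infty.
\]
By passing to the limit, the supremum also covers points $u$ with some coordinates equal to $+\infty$.

For $d=1$ this notion is due to O'Brien \cite{OBr87}. It extends the extremal index of Leadbetter \cite{Lead83}, and it remains useful when that index is zero, as for the chains in \cite{Asmu98} and \cite{RRSS06}. Criteria for existence were given by Jakubowski \cite{Jak91,Jak93}. Doukhan, Jakubowski and Lang \cite{DJL15} then proved that a real $\alpha$-mixing sequence with continuous marginals has a continuous phantom distribution function. They also gave sufficient conditions for marginals with atoms and for weakly dependent sequences. (We quote their results by the numbers in the arXiv version.) Later work treats Markov chains started at a point \cite{JaTr18} and random fields \cite{JRS21}.

These results give no rate for $D_n(G)$. The closest quantitative statement we know is that of Abadi and Saussol \cite[Theorem 7]{AbSa11}. For an $\alpha$-mixing process on a countable alphabet and a set $A$ depending on $r$ consecutive symbols, they approximate the law of the hitting time $\tau_A$ by an exponential law, with error at most $12\sqrt{2\P(\tau_A\le r)+\alpha(r)}$. If $\alpha(r)=O(r^{-\beta})$ and $\tau_A$ is of order $n$, optimizing in $r$ gives an error of order $n^{-\beta/(2\beta+2)}$.

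The limit theory of multivariate maxima under mixing goes back to the 1980s, see e.g.\ \cite{Hsi89}. A theory of phantom distribution functions for vectors was announced by Jakubowski, Mikosch, Rodionov and Soja-Kukie{\l}a \cite{JMRS}. As far as we know, their construction assumes that $S_n$ converges along suitable families of levels, which we do not assume. We know of no full written account of it, so we cannot compare theorem by theorem. The difficulty for $d\ge2$ is that exponential approximations for the separate levels $u$ need not combine into a distribution function: rectangles must receive non-negative mass.

In Section \ref{sec:gen} we prove that, in any dimension, a phantom distribution function exists if and only if $S_{2n}-S_n^2\to0$ uniformly (Theorem \ref{thm:crit}).

Section \ref{sec:res} contains the main result, Theorem \ref{thm:main}: every $\alpha$-mixing sequence in $\R^d$ has a phantom distribution function, with an explicit bound on $D_n(G)$. When $\alpha(r)=O(r^{-\beta})$ the bound is of order
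\[
n^{-\beta/(\beta+1)}\quad\text{for } d=1,\qquad n^{-\beta/(\beta+2)}\quad\text{for } d\ge2 .
\]
Theorem \ref{thm:opt} shows that both bounds are optimal, for every rate of mixing. Theorems \ref{thm:weak} and \ref{thm:disc} replace the sufficient conditions of \cite{DJL15} for weak dependence and for atoms by sharp ones. These four theorems are proved in Section \ref{sec:proofs}.

\section{A criterion for existence}\label{sec:gen}

For a non-increasing sequence $a(r)\ge0$ tending to $0$, and for real $n>0$, let
\[
\varrho_a(n)=\min_{r\in\{1,2,\dots\}}\Big(\frac rn+a(r)\Big).
\]
This function is non-increasing, tends to $0$, and satisfies $\varrho_a(n)\le2\varrho_a(2n)$ and $\varrho_a(n)\ge1/n$.

The convexity in the first lemma is well known for hitting times, see \cite{KuLa05}. It lets us insert a gap between two blocks without any information on $\P(X_1\not\le u)$.

\begin{lemma}\label{lem:gap}
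For each $u$ the sequence $n\mapsto S_n(u)$ is non-increasing and convex. For $p,q,r\ge1$ we have $S_p(u)-S_{p+r}(u)\le r/p$ and
\begin{equation}\label{eq:gap}
\big|S_{p+q}(u)-\P(M_p\le u,\ M_{p+r:p+r+q}\le u)\big|\le r/p .
\end{equation}
\end{lemma}

\begin{proof}
The differences $S_n-S_{n+1}=\P(M_{-n:0}\le u,\,X_1\not\le u)$ are non-increasing in $n\ge0$ and have sum at most $1$. Hence $S_n-S_{n+1}\le1/(n+1)$, which gives the first inequality. The probability in (\ref{eq:gap}) lies between $S_{p+q+r}$ and $S_{p+q+r}+(S_p-S_{p+r})$, while $S_{p+q}-r/p\le S_{p+q+r}\le S_{p+q}$.
\end{proof}

Throughout the paper $\gamma=1/12$, and the levels $v_0\le v_1\le\cdots$ in $\R^d$ are given by
\[
v_k^{(i)}=\inf\big\{x\,;\ \P\big(M^{(i)}_{2^k}\le x\big)\ge\gamma\big\}.
\]
Thus $\P(M^{(i)}_{2^k}\le v_k^{(i)})\ge\gamma$ for each $i$, and
\begin{equation}\label{eq:low}
S_{2^k}(u)<\gamma\quad\text{whenever } u\not\ge v_k .
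\end{equation}
The next lemma shows that it suffices to approximate $S_n(u)$ for $u\ge v_k$ and $n$ of order $2^k$.

\begin{lemma}\label{lem:global}
Let $\nu$ be a finite Borel measure on $\R^d$ and $\Lambda(u)=\nu\{x\,;\,x\not\le u\}$. For $k\ge0$ set
\begin{align*}
e_k&=\sup\big\{|S_n(u)-e^{-n\Lambda(u)}|\,;\ u\ge v_k,\ 2^k\le n\le2^{k+2}\big\},\\
\delta_k&=\sup\big\{|S_{p+q}(u)-S_p(u)S_q(u)|\,;\ u\in\R^d,\ 2^k\le p,q\le2^{k+1}\big\}.
\end{align*}
\begin{description}
\item{\em (i)} If $e_k+\delta_k\to0$, then $\{X_j\}$ has a phantom distribution function $G$.
\item{\em (ii)} If $e_k,\delta_k\le K\varrho_a(2^k)$ for all $k$, where $K\ge1$, then $G$ can be chosen so that $D_n(G)\le48K\varrho_a(n)$ for all $n$.
\end{description}
If the one-dimensional marginals of $X_1$ and of $\nu$ have no atoms, $G$ can also be taken continuous.
\end{lemma}

\begin{proof}
Take $k_0$ such that $e_k\le\gamma$ for $k\ge k_0$, and put
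\[
G(u)=\ind\{u\ge v_{k_0}\}\,e^{-\Lambda(u)}.
\]
This is the distribution function of the maximum of $v_{k_0}$ and the points of a Poisson process with intensity $\nu$. We claim that
\begin{equation}\label{eq:Glow}
G^{2^k}(u)\le2\gamma\quad\text{if } k\ge k_0 \text{ and } u\not\ge v_k .
\end{equation}
This is trivial if $u\not\ge v_{k_0}$. Otherwise let $j$ be the largest index with $u\ge v_j$. Then $k_0\le j<k$, and by (\ref{eq:low}) we get $G^{2^k}(u)\le G^{2^{j+1}}(u)\le S_{2^{j+1}}(u)+e_j\le2\gamma$.

Let $E_k=\max\{D_n(G)\,;\,2^k\le n\le2^{k+1}\}$. Take $k\ge k_0$ and $2^{k+1}\le n\le2^{k+2}$, and write $n=p+q$ with $2^k\le p,q\le2^{k+1}$. If $u\ge v_k$, then $|S_n(u)-G^n(u)|\le e_k$. If $u\not\ge v_k$, then at the point $u$, by (\ref{eq:low}) and (\ref{eq:Glow}),
\[
|S_n-G^n|\le\delta_k+S_p|S_q-G^q|+G^q|S_p-G^p|\le\delta_k+3\gamma E_k .
\]
Therefore
\begin{equation}\label{eq:rec}
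E_{k+1}\le e_k+\delta_k+E_k/4,\qquad k\ge k_0,
\end{equation}
and (i) follows.

For (ii), let $k_0$ be the least $k$ with $K\varrho_a(2^k)\le\gamma$. Then $k_0\ge1$ and $K\varrho_a(2^{k_0})>\gamma/2$. So $E_k\le24K\varrho_a(2^k)$ holds trivially for $k\le k_0$. It propagates to all $k$ by (\ref{eq:rec}), since $8\varrho_a(2^k)\le16\varrho_a(2^{k+1})$. Finally, $\varrho_a(2^k)\le2\varrho_a(n)$ for $n\le2^{k+1}$.

In the atomless case, replace the indicator in $G$ by $\prod_i\min\{1,\exp(u^{(i)}-v_{k_0}^{(i)})\}$. The new $G$ is a continuous distribution function. Only (\ref{eq:Glow}) for $u\not\ge v_{k_0}$ has to be checked again. The point $w=u\vee v_{k_0}$ shares a coordinate with $v_{k_0}$, so $S_{2^{k_0}}(w)\le\gamma$ by continuity of the marginals. Hence $G^{2^k}(u)\le G^{2^{k_0}}(w)\le\gamma+e_{k_0}\le2\gamma$.
\end{proof}

\begin{theorem}\label{thm:crit}
A stationary sequence in $\R^d$ has a phantom distribution function if and only if
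\begin{equation}\label{eq:doub}
\sup_{u\in\R^d}\big|\P(M_{2n}\le u)-\P(M_n\le u)^2\big|\to0,\quad\text{as } n\to\infty .
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from
\begin{equation}\label{eq:nec}
\sup_u|S_{2n}(u)-S_n(u)^2|\le D_{2n}(G)+2D_n(G).
\end{equation}
Now assume (\ref{eq:doub}).

{\em Step 1.} We show that for every $T\ge1$
\begin{equation}\label{eq:pow}
\sup_u\ \max_{N/T\le n\le TN}\big|S_n(u)-S_N(u)^{n/N}\big|\to0,\quad\text{as } N\to\infty .
\end{equation}
Take any $N_l\to\infty$ and $u_l\in\R^d$. Interpolate $n\mapsto S_n(u_l)$ linearly and put $s_l(t)=S_{tN_l}(u_l)$. These functions are convex and non-increasing, with values in $[0,1]$. Along a subsequence they converge, locally uniformly on $(0,\infty)$, to a convex non-increasing function $s$. By (\ref{eq:doub}), $s(2t)=s(t)^2$.

If $s$ has a zero, then $s\equiv0$. Otherwise $s(t2^{-k})=s(t)^{2^{-k}}\to1$, so $s(0+)=1$. By convexity the limit $c=\lim_{h\downarrow0}(1-s(h))/h$ exists in $[0,\infty]$. Computing it along $h=t2^{-k}$ gives $c=-t^{-1}\log s(t)$ for every $t>0$. In both cases $s(t)=s(1)^t$. This proves (\ref{eq:pow}), and in particular $\delta_k\to0$.

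{\em Step 2.} By (\ref{eq:pow}) we can choose integers $m_k\ge1$ with $h_k=m_k2^{-k}\to0$ so slowly that $\sup_u|S_{m_k}(u)-S_{2^k}(u)^{h_k}|=o(h_k)$. Let $\nu_k$ be the law of $M_{m_k}$ divided by $m_k$, and let $\Lambda_k(u)=\nu_k\{x\not\le u\}$. Uniformly in $u$,
\begin{equation}\label{eq:Lk}
2^k\Lambda_k(u)=\frac{1-S_{2^k}(u)^{h_k}}{h_k}+o(1).
\end{equation}
Applying this to each coordinate and adding, we get $2^k\Lambda_k(v_k)\le d\log12+o(1)$. So $\Lambda_k(v_k)\le3d\,2^{-k}$ for large $k$, and then (\ref{eq:Lk}) gives $\liminf_kS_{2^k}(v_k)>0$. Also by (\ref{eq:Lk}), $2^k\Lambda_k=-\log S_{2^k}+o(1)$ uniformly on $\{S_{2^k}\ge c\}$, for each $c>0$. Together with (\ref{eq:pow}) this yields, for every fixed $l\ge0$,
\begin{equation}\label{eq:compat}
\sup_{u\ge v_j}2^j\big|\Lambda_{j+l}(u)-\Lambda_j(u)\big|\to0,\quad\text{as } j\to\infty .
\end{equation}

{\em Step 3.} Let $W_k=\{x\,;\,x\le v_{k+1},\ x\not\le v_k\}$, and let $\nu$ be the sum of the restrictions of $\nu_k$ to $W_k$. It is finite, since $\nu_k(W_k)\le\Lambda_k(v_k)$. Let $u\ge v_j$. The sets $W_k$ with $k<j$ do not contribute to $\Lambda(u)$. For $k\ge j$ and any $m$,
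\[
\nu_m\big(W_k\cap\{x\not\le u\}\big)=\Lambda_m(u\wedge v_{k+1})-\Lambda_m(v_{k+1})-\Lambda_m(u\wedge v_k)+\Lambda_m(v_k),
\]
and all four arguments are $\ge v_j$. Fix $L$. By (\ref{eq:compat}), in the terms with $j\le k<j+L$ we may replace $\nu_k$ by $\nu_j$ at total cost $o(2^{-j})$. These terms then add up to $\nu_j\{x\le v_{j+L},\,x\not\le u\}$, which differs from $\Lambda_j(u)$ by at most
\[
\Lambda_j(v_{j+L})\le3d\,2^{-j-L}+o(2^{-j}).
\]
The terms with $k\ge j+L$ contribute at most $6d\,2^{-j-L}$. As $L$ is arbitrary, $\sup_{u\ge v_j}2^j|\Lambda(u)-\Lambda_j(u)|\to0$. With Steps 1 and 2 this gives $e_j\to0$, and Lemma \ref{lem:global}(i) applies.
\end{proof}

We now ask when $G$ can be chosen continuous. For a distribution function $F$ on $\R$ write $\bar F=1-F$, $\Delta F(x)=F(x)-F(x-)$ and $F_*=\sup\{x\,;\,F(x)<1\}$. One calls $F$ {\em regular} if $F(F_*-)=1$ and $\Delta F(x)/\bar F(x)\to0$ as $x\uparrow F_*$. We use two known facts.
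\begin{itemize}
\item $F$ is regular if and only if $F^n(x_n)$ converges to a point of $(0,1)$ for some sequence $\{x_n\}$ \cite[Theorem 2]{OBr74}.
\item A real stationary sequence with a regular phantom distribution function also has a continuous one \cite[Theorem 2.3]{DJL15}.
\end{itemize}

\begin{proposition}\label{prop:cont}
Suppose that $\{X_j\}$ has a phantom distribution function. It has a continuous one if and only if $\sup_x\P(M_n^{(i)}=x)\to0$ for $i=1,\dots,d$.
\end{proposition}

\begin{proof}
If $G$ is continuous, then $\P(M_n^{(i)}=x)\le2D_n(G)$, so the condition is necessary.

Conversely, let $G$ be a phantom distribution function with marginals $G_i$. At the medians $x_n$ of $M_n^{(i)}$ we have $G_i^n(x_n)\to1/2$, so $G_i$ is regular. Hence there is a continuous distribution function $H_i$ with $\sup|G_i^n-H_i^n|\to0$. By Sklar's theorem $G=C(G_1,\dots,G_d)$ for a copula $C$. Put $H=C(H_1,\dots,H_d)$. This is a continuous distribution function, and $|G-H|\le\sum_i|G_i-H_i|$.

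Fix $\eps>0$. For large $n$, at any point where $\max(G^n,H^n)\ge\eps$, all the $G_i^n$ and $H_i^n$ are at least $\eps/2$. At such a point
\[
|G^n-H^n|\le n\sum_i|\log G_i-\log H_i|\le\frac2\eps\sum_i|G_i^n-H_i^n| .
\]
Thus $\limsup_n\sup|G^n-H^n|\le\eps$ for every $\eps>0$.
\end{proof}

\section{Results under mixing and weak dependence}\label{sec:res}

\subsection{Coefficients of dependence}

The strong mixing coefficient is
\[
\alpha(r)=\sup\big\{|\P(A\cap B)-\P(A)\P(B)|\,;\ A\in\sigma(X_j,\,j\le0),\ B\in\sigma(X_j,\,j\ge r)\big\},
\]
and $\{X_j\}$ is $\alpha$-mixing if $\alpha(r)\to0$.

For the weak dependence coefficients we follow \cite{DDL07,DJL15}. Consider $f(X_{i_1},\dots,X_{i_s})$ and $g(X_{j_1},\dots,X_{j_t})$, where $|f|,|g|\le1$, $i_1\le\dots\le i_s$, $j_1\le\dots\le j_t$ and $j_1-i_s\ge r$. Lipschitz constants refer to the distance $\sum_l\|x_l-y_l\|_\infty$. Then $\theta(r)$, $\eta(r)$, $\kappa(r)$ and $\lambda(r)$ are the least constants for which $|\cov(f,g)|$ is always bounded by, respectively,
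\begin{gather*}
t\Lip g\cdot\theta(r),\qquad(s\Lip f+t\Lip g)\,\eta(r),\qquad st\Lip f\Lip g\cdot\kappa(r),\\
(s\Lip f+t\Lip g+st\Lip f\Lip g)\,\lambda(r).
\end{gather*}
In particular $\eta\le\theta$ and $\lambda\le\kappa$.

\subsection{Arbitrary $\alpha$-mixing sequences}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Every stationary $\alpha$-mixing sequence in $\R^d$ has a phantom distribution function $G$ such that, for all $n\ge1$,
\[
\sup_{u\in\R^d}\big|\P(M_n\le u)-G^n(u)\big|\le
\begin{cases}
\displaystyle C\,\min_{r\ge1}\Big(\frac rn+\alpha(r)\Big),&\text{if } d=1,\\[3mm]
\displaystyle Cd^2\min_{r\ge1}\Big(\frac rn+\sqrt{\alpha(r)}\Big),&\text{if } d\ge2 .
\end{cases}
\]
If the coordinates of $X_1$ have continuous distributions, $G$ can be taken continuous.
\end{theorem}

\begin{theorem}\label{thm:opt}
Let $a(r)>0$ be non-increasing and tend to $0$.
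\begin{description}
\item{\em (i)} There is a real stationary sequence with continuous marginals and $\alpha(r)\le2a(r)$ such that, for every distribution function $G$,
\[
\limsup_{n\to\infty}\frac{D_n(G)}{\varrho_a(n)}\ge\frac1{6e^2}.
\]
\item{\em (ii)} For each $d\ge2$ there is a stationary sequence in $\R^d$ with continuous marginals and $\alpha(r)\le2a(r)$ such that
\[
\limsup_{n\to\infty}\frac{\inf_GD_n(G)}{\varrho_{\sqrt a}(n)}\ge\frac1{6e^2},
\]
where the infimum is over all distribution functions on $\R^d$.
\end{description}
\end{theorem}

Thus the square root is unavoidable for vectors, even if $G$ may depend on $n$. We make no claim that the factor $d^2$ is optimal.

\begin{remark}
For $d=1$, bare existence of a possibly discontinuous $G$ can also be deduced from \cite[Theorem 4.1]{DJL15} by randomizing the atoms. What Theorem \ref{thm:main} adds is the optimal rate and the passage to vectors. It needs no domain of attraction condition and no convergence of the copulas of $M_n$.
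\end{remark}

\begin{example}
If $\alpha(r)$ decays geometrically, then $D_n(G)=O(n^{-1}\log n)$ in every dimension. This covers any $\R^d$-valued function of a stationary geometrically ergodic Markov chain. For $m$-dependent sequences, $D_n(G)\le Cd^2(m+1)/n$.
\end{example}

\subsection{Exact thresholds for weak dependence}

As in \cite{DJL15}, we impose a concentration condition: for some $b\in(0,1]$ and $B>0$,
\begin{equation}\label{eq:conc}
\P\big(x<X_1^{(i)}\le x+w\big)\le Bw^b,\qquad x\in\R,\ w>0,\ 1\le i\le d .
\end{equation}

\begin{theorem}\label{thm:weak}
Let $b\in(0,1]$.
\begin{description}
\item{\em (i)} Let $\{X_j\}$ be a stationary sequence in $\R^d$ satisfying (\ref{eq:conc}). If $\theta(r)$ or $\eta(r)$ is $o(r^{-1-1/b})$, or if $\kappa(r)$ or $\lambda(r)$ is $o(r^{-2-2/b})$, then $\{X_j\}$ has a continuous phantom distribution function.
\item{\em (ii)} There is a real stationary sequence satisfying (\ref{eq:conc}), with $\theta(r),\eta(r)=O(r^{-1-1/b})$ and $\kappa(r),\lambda(r)=O(r^{-2-2/b})$, which has no phantom distribution function.
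\end{description}
\end{theorem}

\begin{remark}
Theorems 4.7--4.9 of \cite{DJL15} treat $d=1$. They require decay $O(r^{-\beta})$ with $\beta$ greater than $\frac{1+\sqrt5}2(1+1/b)$ for $\theta$, than $2(1+1/b)$ for $\eta$, and than $(1+\sqrt5)(1+2/b)$ for $\kappa$ and $\lambda$. For bounded densities these thresholds are about $3.24$, $4$ and $9.71$. The true ones are $2$, $2$ and $4$.
\end{remark}

\subsection{Marginals with atoms}

By Theorem \ref{thm:main} and Proposition \ref{prop:cont}, an $\alpha$-mixing sequence of vectors has a continuous phantom distribution function exactly when each of its coordinates has one. So we take $d=1$. For $p>0$ let $a^{-1}(p)=\min\{r\ge1\,;\,a(r)\le p\}$.

\begin{theorem}\label{thm:disc}
Let $F$ be a distribution function on $\R$, and let $a(r)\ge0$ be non-increasing and tend to $0$. The following are equivalent.
\begin{description}
\item{\em (i)} Every stationary sequence with marginal $F$ which satisfies $\alpha\le Ka$ for some constant $K>0$ has a continuous phantom distribution function.
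\item{\em (ii)} $F(F_*-)=1$ and, for every $c>0$,
\[
\lim_{x\uparrow F_*}\frac{\Delta F(x)}{\bar F(x)}\;a^{-1}\big(c\bar F(x)\big)=0 .
\]
\end{description}
\end{theorem}

\begin{remark}
For $a(r)=r^{-\beta}$ the limit relation reads $\Delta F=o(\bar F^{1+1/\beta})$. For geometric $a$ it reads $\Delta F=o(\bar F/|\log\bar F|)$. Theorem 4.11 of \cite{DJL15} requires $\Delta F=O(\bar F^{1+\xi})$, with $\xi>1/\beta$ and $\xi>0$ respectively. Its authors suspected that regularity of $F$ is not enough even under geometric mixing. Theorem \ref{thm:disc} confirms this.
\end{remark}

\section{Proofs of the theorems of Section \ref{sec:res}}\label{sec:proofs}

\subsection{Two basic estimates}

By (\ref{eq:gap}) and symmetry in $p$ and $q$, an $\alpha$-mixing sequence satisfies
\begin{equation}\label{eq:mult}
\sup_u|S_{p+q}(u)-S_p(u)S_q(u)|\le\varrho_\alpha(p\vee q).
\end{equation}
Hence $\delta_k\le\varrho_\alpha(2^k)\le\varrho_{\sqrt\alpha}(2^k)$. To prove Theorem \ref{thm:main} it remains to construct $\nu$ with small errors $e_k$ and to apply Lemma \ref{lem:global}(ii).

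The second estimate serves for the counterexamples.

\begin{lemma}\label{lem:layers}
Let $\{U_j\}$ and $\{\xi^{k}_j\}$, $k\ge1$, be independent i.i.d.\ sequences of random elements. Let $Z_j^k$ be a fixed function of $\xi^k_{j-r_k+1},\dots,\xi^k_j$, and let $X_j$ be a fixed function of $U_j,Z_j^1,Z_j^2,\dots$. Suppose that, outside an event of probability at most $w_k$, the sequence $(Z^k_j)_{j\ge1}$ coincides with a function of $(\xi_j^k)_{j\ge1}$. Then $\alpha(s)\le\sum_{k:\,r_k>s}w_k$.
\end{lemma}

\begin{proof}
In $(X_j)_{j\ge s}$ make this substitution for every $k$ with $r_k>s$. The new sequence is independent of $(X_j)_{j\le0}$, and it differs from the old one with probability at most $\sum_{k:\,r_k>s}w_k$. Now use $|\cov(\ind_A,\ind_B-\ind_{B'})|\le\E|\ind_B-\ind_{B'}|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} for $d=1$}

Write $\varrho=\varrho_\alpha$. In this subsection and the next, all implied constants are absolute. For $u\ge v_k$ let $\Lambda_k(u)=-2^{-k}\log S_{2^k}(u)$.

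Fix $N=2^k$ and $u\ge v_k$. We first show that
\begin{equation}\label{eq:loc1}
S_n(u)=e^{-n\Lambda_k(u)}+O(\varrho(N)),\qquad 0\le n\le4N .
\end{equation}
By (\ref{eq:mult}) with $p=N$ it suffices to treat $n\le N$, and we may assume $N\ge2$. We use a doubling argument in the manner of Hyers \cite{Hye41}. Put $h(n)=-\log S_n(u)-n\Lambda_k(u)$, so that $h(0)=h(N)=0$. Since $S_n(u)\ge\gamma$ for $n\le N$, (\ref{eq:mult}) gives
\[
|h(p+q)-h(p)-h(q)|\le\tau:=4\gamma^{-2}\varrho(N)\qquad\text{if } p+q\le N,\ p\vee q\ge N/4 .
\]
It follows that $|h(2n)-2h(n)|\le3\tau$ for all $n\le N/2$. This is immediate for $n\ge N/4$. For $n<N/4$, expand $h(N/2+2n)$ in two ways, adding $2n$ to $N/2$ either at once or in two equal steps.

Let $H=\max_{n\le N}|h(n)|$. Then $|h(n)|\le(H+3\tau)/2$ for $n\le N/2$, and $|h(n)|\le|h(N-n)|+\tau$ for $N/2<n\le N$. So $H\le5\tau$, and (\ref{eq:loc1}) follows.

Next, (\ref{eq:mult}) shows that for $u\ge v_{k+1}$
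\begin{equation}\label{eq:step1}
|\Lambda_{k+1}(u)-\Lambda_k(u)|\le\gamma^{-2}2^{-k-1}\varrho(2^k).
\end{equation}
Define
\[
\Lambda(u)=\sum_{k\ge0}\big(\Lambda_k(u\vee v_k)-\Lambda_k(u\vee v_{k+1})\big).
\]
The $k$-th term is non-increasing and right-continuous in $u$, lies in $[0,2^{-k}\log12]$, and vanishes for $u\ge v_{k+1}$. Hence $\Lambda$ is the tail function of a finite measure $\nu$, which has no atoms if $X_1$ has none. For $u\ge v_j$, rearranging the sum and using (\ref{eq:step1}),
\[
|\Lambda(u)-\Lambda_j(u)|=\Big|\sum_{k>j}(\Lambda_k-\Lambda_{k-1})(u\vee v_k)\Big|\le\gamma^{-2}2^{-j}\varrho(2^j).
\]
With (\ref{eq:loc1}) we obtain $e_j=O(\varrho(2^j))$, as required. \qed

\subsection{Proof of Theorem \ref{thm:main} for $d\ge2$}

At each scale we use the intensity of the maxima of clusters of exceedances, in the spirit of \cite{OBr87,HHL88}. The key point is that consecutive intensities are close in total variation on the relevant $\sigma$-field. This allows us to merge them into one positive measure without loss in the rate.

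{\em Step 1: block lengths.} Let $r_k$ be the least $r\in\{1,2,4,\dots\}$ with $\sqrt{\alpha(r)}\le r2^{-k}$, and put $\eps_k=r_k2^{-k}$. Then $r_k\le2^k$ and $r_{k+1}\in\{r_k,2r_k\}$, so $\eps_k$ is non-increasing. Moreover
\begin{equation}\label{eq:epsk}
\alpha(r_k)\le\eps_k^2,\qquad\eps_k\le2\varrho_{\sqrt\alpha}(2^k).
\end{equation}
Indeed, if $r\ge r_k/2$ then $r2^{-k}\ge\eps_k/2$, and if $1\le r<r_k/2$ then $\sqrt{\alpha(r)}\ge\sqrt{\alpha(r_k/2)}>\eps_k/2$.

Fix $k$ and write $r=r_k$, $\eps=\eps_k$, $\omega=d^2\eps^2$, and
\[
Y_l=M_{(l-1)r:lr},\qquad A_l=\{Y_l\not\le v_k\}.
\]
Let $q=\P(Y_1^{(i)}>v_k^{(i)})$. If $\eps\le\gamma$, keep only the $1/(2\eps)$ odd blocks in $M_{2^k}$, as in \cite[Lemma 5.1]{DJL15}. This gives
\[
\gamma\le(1-q)^{1/(2\eps)}+\frac{\alpha(r)}{2\eps}\le e^{-q/(2\eps)}+\frac\gamma2,
\]
so $q\le2\eps\log24\le12\eps$. If $\eps>\gamma$, the bound $q\le12\eps$ is trivial. Therefore
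\begin{equation}\label{eq:pairs}
\P(A_l)\le12d\eps,\qquad\P(A_l\cap A_m)\le145\,\omega\quad\text{for } |l-m|\ge2 .
\end{equation}

{\em Step 2: cluster measures.} Define a finite measure on $\R^d$ by
\[
\mu_k(\,\cdot\,)=r^{-1}\,\P\big(A_0^c\cap A_1\cap\{Y_1\vee Y_2\in\cdot\,\}\big).
\]
Let $\cF_k$ be the class of Borel functions $f:\R^d\to[-1,1]$ with $f(x)=f(x\vee v_k)$ and $f(v_k)=0$. Then $\cF_{k+1}\subset\cF_k$, and $\cF_k$ contains $\ind\{x\not\le u\}$ for every $u\ge v_k$. We claim that for $f\in\cF_k$
\begin{equation}\label{eq:incr}
\E f(M_{(l+1)r})-\E f(M_{lr})=r\mu_k(f)+O(\omega),\qquad l=1,2,3 .
\end{equation}
Outside $A_0\cap A_2$ we have
\[
f(Y_1\vee Y_2)=\ind_{A_0^c\cap A_1}f(Y_1\vee Y_2)+\ind_{A_0}f(Y_1)+\ind_{A_1^c}f(Y_2).
\]
By stationarity the expectations of the last two terms add up to $\E f(Y_1)$. With (\ref{eq:pairs}) this proves (\ref{eq:incr}) for $l=1$. For $l=2,3$, the differences
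\[
f(Y_1\vee\dots\vee Y_{l+1})-f(Y_2\vee\dots\vee Y_{l+1})\quad\text{and}\quad f(Y_1\vee Y_2)-f(Y_2)
\]
both vanish outside $A_1$, and they agree outside $A_3\cup A_4$. By (\ref{eq:pairs}) their expectations differ by $O(\omega)$, and (\ref{eq:incr}) follows.

Consequently, for both $m=r$ and $m=2r$,
\[
\mu_k(f)=m^{-1}\big(\E f(M_{2m})-\E f(M_m)\big)+O(\omega/r),\qquad f\in\cF_k .
\]
Here $\omega/r=d^2\eps_k2^{-k}$. Take $m=r_{k+1}$ and compare with the same formula at scale $k+1$. We get
\begin{equation}\label{eq:TV}
\sup_{f\in\cF_{k+1}}|\mu_{k+1}(f)-\mu_k(f)|=O(d^2\eps_k2^{-k}).
\end{equation}

{\em Step 3: approximation at one scale.} Let $u\ge v_k$. Put $\Lambda_k(u)=\mu_k\{x\not\le u\}$, $s_l=S_{lr}(u)$ and $\pi=s_1-s_2$. By (\ref{eq:incr}), $\pi=r\Lambda_k(u)+O(\omega)$. By (\ref{eq:pairs}), the numbers $r\Lambda_k(u)$ and $s_l-s_{l+1}$, $l\ge0$, are at most $12d\eps$. For $l\ge2$,
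\[
s_l-s_{l+1}=\P(Y_1\le u,\dots,Y_l\le u,\ Y_{l+1}\not\le u).
\]
Dropping the condition on $Y_{l-1}$ changes this probability by at most $\P(A_{l-1}\cap A_{l+1})$. Mixing then gives
\[
s_l-s_{l+1}=s_{l-2}\,\pi+O(\omega)=s_l\,\pi+O(\omega).
\]
The relation $s_l-s_{l+1}=s_l\pi+O(\omega)$ also holds for $l=1$. Since $\pi^2=O(\omega)$, we obtain $s_{l+1}=e^{-r\Lambda_k(u)}s_l+O(\omega)$ for $l\ge1$, while $s_1=e^{-r\Lambda_k(u)}+O(d\eps)$. Hence $s_l=e^{-lr\Lambda_k(u)}+O(d\eps+l\omega)$. Rounding $n$ down to a multiple of $r$ costs another $O(d\eps)$. Taking $l\le4/\eps$, we conclude that
\begin{equation}\label{eq:loc2}
S_n(u)=e^{-n\Lambda_k(u)}+O(d^2\eps_k),\qquad u\ge v_k,\quad n\le2^{k+2}.
\end{equation}

{\em Step 4: merging the scales.} We construct finite positive measures $\nu_k$ such that
\begin{equation}\label{eq:lift}
\nu_k(f)=\mu_k(f)\ \text{ for } f\in\cF_k,\qquad\|\nu_{k+1}-\nu_k\|=O(d^2\eps_k2^{-k}),
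\end{equation}
where $\|\cdot\|$ is the total variation norm. Start with $\nu_0=\mu_0$. Given $\nu_k$, let $W=\{x\not\le v_{k+1}\}$ and $Tx=x\vee v_{k+1}$. Let $\sigma$ and $\tau$ be the images under $T$ of the restrictions to $W$ of $\nu_k$ and $\mu_{k+1}$, respectively. The class $\cF_{k+1}$ consists of the functions $\ind_W\cdot(g\circ T)$ with $g$ Borel and $|g|\le1$. Since $\nu_k$ and $\mu_k$ agree on $\cF_{k+1}$, the norm $\|\sigma-\tau\|$ equals the left-hand side of (\ref{eq:TV}).

Write $\sigma\wedge\tau=g\sigma=g'\tau$ with densities $g,g'$ taking values in $[0,1]$, and set
\[
\nu_{k+1}=\ind_{W^c}\,\nu_k+\ind_W\,(g\circ T)\,\nu_k+\ind_W\,(1-g'\circ T)\,\mu_{k+1}.
\]
The image under $T$ of the restriction of $\nu_{k+1}$ to $W$ is $g\sigma+(1-g')\tau=\tau$. So $\nu_{k+1}$ agrees with $\mu_{k+1}$ on $\cF_{k+1}$. Also
\[
\|\nu_{k+1}-\nu_k\|\le\|\sigma-\sigma\wedge\tau\|+\|\tau-\sigma\wedge\tau\|=\|\sigma-\tau\|,
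\]
which proves (\ref{eq:lift}).

As $\eps_k$ is non-increasing, $\nu_k$ converges in total variation to a finite positive measure $\nu$, and $\|\nu-\nu_k\|=O(d^2\eps_k2^{-k})$. For $u\ge v_k$ it follows that $|\Lambda(u)-\Lambda_k(u)|=O(d^2\eps_k2^{-k})$. By (\ref{eq:loc2}) and (\ref{eq:epsk}), $e_k=O(d^2\varrho_{\sqrt\alpha}(2^k))$, as required. Finally, $\nu$ vanishes on every set that is null for the laws of all the $M_n$. So its marginals have no atoms if those of $X_1$ have none. \qed

\subsection{Proof of Theorem \ref{thm:opt}}

Put $n_k=\lceil r_k/a(r_k)\rceil$ in case (i) and $n_k=\lceil r_k/\sqrt{a(r_k)}\rceil$ in case (ii). Choose the integers $r_k$ to increase so fast that $n_1\ge2$, $n_{k+1}\ge n_k^3$ and $a(r_{k+1})\le a(r_k)/2$. Let $U_j$ be uniform on $(0,1)$, let $\xi_j^k$ and $\zeta_j^k$ be Bernoulli with parameter $1/n_k$, and let all these variables be independent. We use the convention $\max\emptyset=0$.

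(i) Set
\begin{equation}\label{eq:movmax}
Z_j^k=\max(\xi^k_{j-r_k+1},\dots,\xi_j^k),\qquad R_j=\max\{k\,;\,Z_j^k=1\},
\end{equation}
and $X_j=R_j-U_j$. The variable $R_j$ is finite by the Borel--Cantelli lemma. Lemma \ref{lem:layers} applies with $w_k=r_k/n_k\le a(r_k)$, so $\alpha\le2a$. We have
\[
S_m(k-1)=\prod_{l\ge k}(1-1/n_l)^{m+r_l-1}.
\]
Therefore, at the level $k-1$,
\[
S_{2n_k}-S_{n_k}^2\ge S_{2n_k}\big(1-(1-1/n_k)^{r_k-1}\big)=(e^{-2}+o(1))\,a(r_k).
\]
Since $\varrho_a(2n_k)\le\varrho_a(n_k)\le2a(r_k)$, the claim follows from (\ref{eq:nec}).

(ii) It suffices to take $d=2$, because coordinates can be repeated. We let an exceedance in the first coordinate suppress exceedances in the second for a while. Set
\[
Z_j^k=\Big(\xi_j^k,\ \zeta_j^k\prod_{s=0}^{r_k-1}(1-\xi^k_{j-s})\Big),\qquad X_j^{(i)}=\max\{k\,;\,(Z_j^k)^{(i)}=1\}-U_j .
\]
Let $E^k$ be the event that $\xi^k_s=1$ for some $-r_k<s\le0$ and $\zeta_j^k=1$ for some $1\le j\le r_k$. Outside $E^k$, the sequence $(Z_j^k)_{j\ge1}$ is unchanged when all $\xi_s^k$ with $s\le0$ are replaced by $0$. As $\P(E^k)\le(r_k/n_k)^2\le a(r_k)$, Lemma \ref{lem:layers} gives $\alpha\le2a$.

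Write $n=n_k$, $r=r_k$, $\eps=r/n$, and let $k\to\infty$. Let $B_i$ be the event that $(Z_j^k)^{(i)}=0$ for $1\le j\le n$. It differs from $\{M_n^{(i)}\le k-1\}$ by an event of probability at most $n\sum_{l>k}1/n_l=O(n^{-2})$.

Clearly $\P(B_1)=(1-1/n)^n$. Next, $\P(B_2)=\E(1-1/n)^V$, where $V$ counts the $j\in\{1,\dots,n\}$ with $\xi^k_{j-r+1}=\dots=\xi^k_j=0$. Since $\E V=n(1-1/n)^r$, Jensen's inequality gives
\[
\P(B_2)\ge(1-1/n)^n\big(1+\eps+o(\eps)\big).
\]
On $B_1\cap B_2$, either $\zeta^k_1=\dots=\zeta^k_n=0$ or $E^k$ occurs. Both events are independent of $B_1$, so $\P(B_2\,|\,B_1)\le(1-1/n)^n+\eps^2$. Hence
\begin{equation}\label{eq:negdep}
\P(B_1)\P(B_2)-\P(B_1\cap B_2)\ge(e^{-2}+o(1))\,\eps .
\end{equation}

Maxima of independent vectors cannot be so negatively dependent. Let $g$ be the value of a bivariate distribution function $G$ at $(k-1,k-1)$, and let $g_1,g_2$ be the values of its marginals at $k-1$. From $g\ge g_1+g_2-1$ we get $g_1g_2-g\le(1-g_1)(1-g_2)$. Since $x^{n-1}(1-x)\le1/n$ on $[0,1]$,
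\[
g_1^ng_2^n-g^n\le n(g_1g_2)^{n-1}(1-g_1)(1-g_2)\le1/n .
\]
Comparing with (\ref{eq:negdep}) and using $1/n=o(\eps)$, we find $3\inf_GD_n(G)\ge(e^{-2}+o(1))\eps$. It remains to note that $\varrho_{\sqrt a}(n)\le2\sqrt{a(r)}\sim2\eps$. \qed

\subsection{Proof of Theorem \ref{thm:weak}}

(i) We smooth the indicators as in \cite{DJL15}. For $u\in\R^d$ and $w>0$ let
\[
f(x_1,\dots,x_n)=\min\Big\{1,\ \Big(1-w^{-1}\max_{j,i}\big(x_j^{(i)}-u^{(i)}\big)\Big)^+\Big\}.
\]
Then $\Lip f\le1/w$, and by (\ref{eq:conc}) we have $\E|f(X_1,\dots,X_n)-\ind\{M_n\le u\}|\le ndBw^b$. By (\ref{eq:gap}),
\[
|S_{2n}(u)-S_n(u)^2|\le\frac rn+2ndBw^b+\big|\cov\big(f(X_1,\dots,X_n),f(X_{n+r+1},\dots,X_{2n+r})\big)\big| .
\]
With $z=n/w$, the covariance is bounded by each of $z\theta(r)$, $2z\eta(r)$, $z^2\kappa(r)$ and $(2z+z^2)\lambda(r)$. Fix $\delta>0$ and take $r=\lceil\delta n\rceil$, $w=(\delta/n)^{1/b}$. Then $z=\delta^{-1/b}n^{1+1/b}$, so under any of the hypotheses the covariance tends to $0$ uniformly in $u$. Thus
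\[
\limsup_n\sup_u|S_{2n}(u)-S_n(u)^2|\le(1+2dB)\delta .
\]
Let $\delta\to0$ and apply Theorem \ref{thm:crit} and Proposition \ref{prop:cont}.

(ii) Let $n_k=3^k$ for $k\ge1$. The intervals $I_k=(1/n_k,3/n_k]$ partition $(0,1]$. Let $\{\sigma_j^k\}_j$ be independent stationary Markov chains on $\{0,1\}$. At each step the $k$-th chain is replaced by a fresh fair coin with probability $1/n_k$, and otherwise keeps its value. Let $U_j$ be i.i.d.\ uniform on $(0,1]$, independent of the chains. When $U_j\in I_k$, put
\[
V_j=\frac12\Big(U_j+\frac1{n_k}\Big)+\frac{\sigma_j^k}{n_k},\qquad X_j=-V_j^{1/b}.
\]
So $\sigma_j^k$ decides in which half of $I_k$ the point $V_j$ falls, and $V_j$ is uniform on $(0,1]$. Hence $\P(X_1\le x)=1-|x|^b$ on $[-1,0]$, and (\ref{eq:conc}) holds with $B=1$.

{\em The coefficients.} Changing $\sigma_j^k$ affects $X_j$ only when $U_j\in I_k$, and then by at most $(3/n_k)^{1/b}$. The mean effect is therefore at most $w_k=(3/n_k)^{1+1/b}$.

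Take $f$ and $g$ as in the definition of the coefficients, with $i_s=0$ and $j_1\ge r\ge1$. Let $\Sigma=(\sigma_0^k)_{k\ge1}$, a sequence of independent fair bits, and put $\tilde f(y)=\E(f\,|\,\Sigma=y)$ and $\tilde g(y)=\E(g\,|\,\Sigma=y)$. By the Markov property, $\cov(f,g)=\cov(\tilde f(\Sigma),\tilde g(\Sigma))$. Run the chains from $y$ and from $y'$ with the same refreshments and the same $U_j$. We can do this in both directions of time, since the chains are reversible. It gives
\[
|\tilde g(y)-\tilde g(y')|\le t\Lip g\sum_{k:\,y_k\ne y_k'}w_ke^{-r/n_k},\qquad
|\tilde f(y)-\tilde f(y')|\le s\Lip f\sum_{k:\,y_k\ne y_k'}w_k .
\]
The first bound and $|\tilde f|\le1$ yield $\theta(r)\le\sum_kw_ke^{-r/n_k}$. Now expand $\tilde f(\Sigma)$ and $\tilde g(\Sigma)$ into martingale differences by revealing the bits one at a time. The $k$-th differences are bounded by $s\Lip f\cdot w_k$ and $t\Lip g\cdot w_ke^{-r/n_k}$. By orthogonality, $\kappa(r)\le\sum_kw_k^2e^{-r/n_k}$. Since $\sum_k3^{-k\beta}e^{-r3^{-k}}=O(r^{-\beta})$ for every $\beta>0$, the stated rates follow.

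{\em The maxima.} Let $n=n_k$ and $u_k=-(2/n)^{1/b}$. Given the chains, the events $\{X_j>u_k\}$ are independent, with probabilities $(3-2\sigma_j^k)/n$. Let $P$ be the transition matrix of the $k$-th chain, $J=\operatorname{diag}(1-3/n,\,1-1/n)$ and $z=(1,1)/\sqrt2$. Then $S_m(u_k)=\langle z,(PJ)^mz\rangle$, and
\[
PJ=I-\frac Qn+O(n^{-2}),\qquad Q=\frac12\begin{pmatrix}7&-1\\-1&3\end{pmatrix}.
\]
As $k\to\infty$ we get $S_{n_k}(u_k)\to\langle z,e^{-Q}z\rangle$ and $S_{2n_k}(u_k)\to\|e^{-Q}z\|^2$. The unit vector $z$ is not an eigenvector of the symmetric matrix $Q$, so $\|e^{-Q}z\|^2>\langle z,e^{-Q}z\rangle^2$. Thus (\ref{eq:doub}) fails, and there is no phantom distribution function. \qed

\subsection{Proof of Theorem \ref{thm:disc}}

(ii)$\Rightarrow$(i). By Theorem \ref{thm:main} and Proposition \ref{prop:cont} we need only show that $\sup_x\P(M_n=x)\to0$. Fix $\eps\in(0,1)$. For $x<F_*$ put
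\[
p=\bar F(x),\qquad r=a^{-1}(\eps p/K),\qquad l=\lceil1/(\eps p)\rceil .
\]
The probabilities $z_j=\P(X_r\le x,X_{2r}\le x,\dots,X_{jr}\le x)$ satisfy $z_{j+1}\le(1-p)z_j+\eps p$. So for $n\ge lr$
\[
\P(M_n=x)\le S_n(x)\le z_l\le e^{-1/\eps}+\eps\le2\eps .
\]
For $n<lr$ we have $\P(M_n=x)\le n\Delta F(x)\le2r\Delta F(x)/(\eps p)$. By (ii) this is at most $2\eps$ for all $x$ in some interval $[x_0,F_*)$. For $x<x_0$ we have $\P(M_n=x)\le S_n(x_0)$, which is at most $2\eps$ for large $n$. There are no atoms at points $x\ge F_*$. Hence $\limsup_n\sup_x\P(M_n=x)\le2\eps$.

(i)$\Rightarrow$(ii). Apply (i) and Proposition \ref{prop:cont} to the i.i.d.\ sequence. We get $F^n(x_n)\to1/2$ at the medians $x_n$ of $F^n$, so $F$ is regular. Suppose that the limit relation in (ii) fails for some $c>0$. Then there are $x_k\uparrow F_*$ such that, with $p_k=\bar F(x_k)$ and $q_k=\Delta F(x_k)$, the numbers $a^{-1}(cp_k)\,q_k/p_k$ are bounded away from $0$.

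By regularity $q_k/p_k\to0$, so $r_k:=a^{-1}(cp_k)-1\to\infty$. Passing to a subsequence, we may assume that $x_k$ and $r_k\ge1$ are strictly increasing, that $p_1<1/4$ and $q_k\le p_k$, and that for some $c'>0$
\[
a(r_k)>cp_k,\qquad r_kq_k\ge c'p_k,\qquad\sum_{l>k}p_l\le\frac{p_k}{2kr_k}.
\]

We build a sequence in which the values above $x_k$ come in long clusters, while the value $x_k$ itself does not. Let $J=\{x_1,x_2,\dots\}$, let $V_j$ be i.i.d.\ with distribution function $F$, and put $\pi_k=\P(V_1>x_k\,|\,V_1\notin J)$. Then $p_k/2\le\pi_k\le2p_k$. Define $t_k$ by
\[
(1-t_k)^{r_k}=\frac{1-\pi_k}{1-\pi_{k+1}},
\]
and define $R_j$ by (\ref{eq:movmax}), using independent Bernoulli variables $\xi^k_j$ with parameters $t_k$, independent of $\{V_j\}$. Then $\P(R_j\ge k)=\pi_k$ for $k\ge1$.

If $V_j\in J$, set $X_j=V_j$. Otherwise draw $X_j$, using independent randomization, from the law of $V_1$ conditioned on the interval $(x_{R_j},x_{R_j+1})$, where now $x_0=-\infty$. The sequence $\{X_j\}$ is stationary with marginal $F$. Lemma \ref{lem:layers} applies with $w_k=1-(1-t_k)^{r_k}\le\pi_k$. If $k$ is the first index with $r_k>s$, it gives
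\[
\alpha(s)\le3p_k\le3a(r_k)/c\le3a(s)/c .
\]

Let $n_k=r_k\lceil1/p_k\rceil$. Since $r_l\ge r_k$ for $l\ge k$,
\[
\P\Big(\max_{1\le j\le n_k}R_j<k\Big)=\prod_{l\ge k}(1-t_l)^{n_k+r_l-1}\ge(1-\pi_k)^{\lceil1/p_k\rceil+1}\ge e^{-2}-o(1).
\]
Independently of this event, some $V_j$ with $1\le j\le n_k$ equals $x_k$ with probability at least $1-e^{-c'}$. The probability that one of these $V_j$ equals some $x_l$ with $l>k$ is at most $n_k\sum_{l>k}p_l\le1/k$. Hence
\[
\liminf_{k\to\infty}\P(M_{n_k}=x_k)\ge e^{-2}\big(1-e^{-c'}\big)>0 .
\]
By Proposition \ref{prop:cont} there is no continuous phantom distribution function, which contradicts (i). \qed

\begin{thebibliography}{99}

\bibitem{AbSa11} Abadi, M. and Saussol, B. (2011). Hitting and returning to rare events for all alpha-mixing processes. {\em Stochastic Process. Appl.} 121, 314--323. arXiv:1003.4856.

\bibitem{Asmu98} Asmussen, S. (1998). Subexponential asymptotics for stochastic processes: extremal behavior, stationary distributions and first passage probabilities. {\em Ann. Appl. Probab.} 8, 354--374.

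\bibitem{DDL07} Dedecker, J., Doukhan, P., Lang, G., Le\'on, J. R., Louhichi, S. and Prieur, C. (2007). {\em Weak Dependence: With Examples and Applications}. Lecture Notes in Statistics 190, Springer.

\bibitem{DJL15} Doukhan, P., Jakubowski, A. and Lang, G. (2015). Phantom distribution functions for some stationary sequences. {\em Extremes} 18, 697--725. arXiv:1509.05449.

\bibitem{Hsi89} Hsing, T. (1989). Extreme value theory for multivariate stationary sequences. {\em J. Multivariate Anal.} 29, 274--291.

\bibitem{HHL88} Hsing, T., H\"usler, J. and Leadbetter, M. R. (1988). On the exceedance point process for a stationary sequence. {\em Probab. Theory Related Fields} 78, 97--112.

\bibitem{Hye41} Hyers, D. H. (1941). On the stability of the linear functional equation. {\em Proc. Natl. Acad. Sci. USA} 27, 222--224.

\bibitem{Jak91} Jakubowski, A. (1991). Relative extremal index of two stationary processes. {\em Stochastic Process. Appl.} 37, 281--297.

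\bibitem{Jak93} Jakubowski, A. (1993). An asymptotic independent representation in limit theorems for maxima of nonstationary random sequences. {\em Ann. Probab.} 21, 819--830.

\bibitem{JMRS} Jakubowski, A. (2023). Multivariate phantom distributions. Lecture on joint work with T. Mikosch, I. Rodionov and N. Soja-Kukie{\l}a, Institut Henri Poincar\'e, Paris, 15 March 2023.

\bibitem{JRS21} Jakubowski, A., Rodionov, I. and Soja-Kukie{\l}a, N. (2021). Directional phantom distribution functions for stationary random fields. {\em Bernoulli} 27, 1028--1056.

\bibitem{JaTr18} Jakubowski, A. and Truszczy\'nski, P. (2018). Quenched phantom distribution functions for Markov chains. {\em Statist. Probab. Lett.} 137, 79--83.

\bibitem{KuLa05} Kupsa, M. and Lacroix, Y. (2005). Asymptotics for hitting times. {\em Ann. Probab.} 33, 610--619.

\bibitem{Lead83} Leadbetter, M. R. (1983). Extremes and local dependence in stationary sequences. {\em Z. Wahrsch. Verw. Gebiete} 65, 291--306.

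\bibitem{OBr74} O'Brien, G. L. (1974). Limit theorems for the maximum term of a stationary process. {\em Ann. Probab.} 2, 540--545.

\bibitem{OBr87} O'Brien, G. L. (1987). Extreme values for stationary and Markov sequences. {\em Ann. Probab.} 15, 281--292.

\bibitem{RRSS06} Roberts, G. O., Rosenthal, J. S., Segers, J. and Sousa, B. (2006). Extremal indices, geometric ergodicity of Markov chains, and MCMC. {\em Extremes} 9, 213--229.

\end{thebibliography}

\end{document}
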